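\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\et{\mathbb{E}}
\def\W{\mathcal{W}}
\def\B{\mathfrak{B}}
\def\dv{\underline{\dim}\,}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{mod}

\title{Rank two reductions, $\tau$-tilting and finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

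\begin{document}
\begin{abstract}
If every lattice point is the $g$-vector of a two-term presilting complex, then the dimension of the algebra is bounded in terms of its rank and its reductions of rank at most two. For finite global dimension the bound depends only on the rank. Hence Demonet's conjecture and the second brick-Brauer--Thrall conjecture hold for all algebras of finite global dimension which are large compared to their rank, and in each rank the $\tau$-tilting finite ones have only finitely many $g$-vector fans.
\end{abstract}

\maketitle

\section*{Introduction and main results}

We prove a finiteness theorem for $\tau$-tilting theory in each fixed rank. Support $\tau$-tilting modules \cite{AIR} correspond to complete cotorsion pairs in the two-term category \cite{PZ}, and to left weak cotorsion-torsion triples in the module category \cite{BZ}. A central problem is to understand the algebras having only finitely many of these, the \emph{$\tau$-tilting finite} algebras of \cite{DIJ}.

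Let $A$ be a basic finite dimensional algebra over an algebraically closed field $k$. Its \emph{rank} $n$ is the number of simple modules. The classes of two-term presilting complexes determine a fan in $K_0(\proj A)\otimes\R=\R^n$, the \emph{$g$-vector fan}. The algebra is \emph{$E$-finite} if this fan contains $\Z^n$. All $\tau$-tilting finite algebras are $E$-finite, and \emph{Demonet's conjecture} \cite[Question 3.49]{De} is the converse. The \emph{second brick-Brauer--Thrall conjecture} \cite{Mo,STV} predicts that a $\tau$-tilting infinite algebra has infinitely many bricks of the same dimension. The two are linked by the following recent theorem of Mousavand and Paquette.

\begin{theorem}[{\cite[Theorem A]{MP}}]\label{thm:mp}
If $A$ is not $E$-finite, then there are infinitely many bricks with the same dimension vector which are stable for a common weight.
\end{theorem}

Let $A$ be $E$-finite and $\theta\in\Z^n$. The $\theta$-semistable modules form the module category of a basic algebra $A_\theta$. These algebras are the \emph{reductions} of $A$ in the sense of Jasso \cite{J}. Note that $A_0=A$. Our first main theorem holds with no homological assumptions.

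\begin{theorem}\label{thm:A}
For all positive integers $n$ and $c$ there is a number $f(n,c)$ with the following property. If $A$ is $E$-finite of rank at most $n$, and its reductions of rank at most two have dimension at most $c$, then $\dim A\le f(n,c)$.
\end{theorem}

For finite global dimension one can take $c=6$. Writing $f(n)=f(n,6)$, we obtain our second main theorem.

\begin{theorem}\label{thm:B}
Let $A$ have rank $n$ and finite global dimension. If $\dim A>f(n)$, then some lattice point lies outside the $g$-vector fan, and $A$ has infinitely many stable bricks with the same dimension vector.
\end{theorem}

So both conjectures hold for these algebras. We also have the following consequences, where the field $k$ is fixed.

\begin{corollary}\label{cor:C}
Consider the $\tau$-tilting finite algebras of rank $n$ and finite global dimension.
\begin{enumerate}
\item[(a)] They have only finitely many $g$-vector fans. In particular, the number of complete cotorsion pairs in their two-term categories, or equivalently of left weak cotorsion-torsion triples, is bounded in terms of $n$.
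\item[(b)] Their dimensions and global dimensions are bounded in terms of $n$.
\item[(c)] Up to isomorphism, only finitely many of them are representation-finite.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:D}
If $A$ has rank $n$ and $\Ext^1(B,B)=0$ for every brick $B$, then $\dim A\le f(n)$.
\end{corollary}

Neither hypothesis in Corollary \ref{cor:C} can be dropped. Already in rank two there are infinitely many finite $g$-vector fans \cite{AHIKM}, and algebras of arbitrarily large finite global dimension \cite{Gr}. For quasi-hereditary algebras, a dimension bound follows from Dlab and Ringel \cite{DR}, since $E$-finite algebras have no multiple arrows. Their bound uses a heredity chain, which is not available in general. Theorem \ref{thm:A} may be compared with the finiteness results of Cuntz and Heckenberger \cite{CH} for Weyl groupoids of rank at least three, but the methods are different.

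We do not prove the two conjectures in full. For finite global dimension, our results leave the algebras with $\dim A\le f(n)$ undecided. The proof gives no explicit value for $f$.

In Section 1 we collect facts on two-term categories and reductions. In Section 2 we subdivide the orthants in rank three, and combine this with Dirichlet approximation. In Section 3 we show that a sequence of larger and larger algebras would give a plane which cuts no chamber, and use this to settle rank three. The main results are proved in Section 4.

\section{Two-term categories and reductions}

Modules are finite dimensional left modules unless otherwise stated. Let $J$ be the radical of $A$, and let $P_i=Ae_i$ be the indecomposable projectives. We view $x\in\Z^n$ as the weight $x(N)=\sum x_i\dim e_iN$. With $\eta=[A]=(1,\dots,1)$ we have $\eta(N)=\dim N$. We write $|x|=\sum|x_i|$.

The \emph{two-term category} consists of the complexes $X=(X^{-1}\to X^0)$ in $K^b(\proj A)$. Put $[X]=[X^0]-[X^{-1}]$ and $\et(X,Y)=\Hom(X,Y[1])$, where $Y$ is a two-term complex or a module. For a module $N$ and a two-term complex $Y$ we have
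\begin{align}
[X](N)&=\dim\Hom(X,N)-\dim\et(X,N),\label{eq:euler}\\
\et(X,Y)&\cong D\Hom(H^0Y,H^{-1}\nu X),\label{eq:ar}
\end{align}
where $\nu$ is the Nakayama functor. A two-term complex $U$ is \emph{presilting} if $\et(U,U)=0$.

We recall some standard facts from \cite{AIR,DF,DIJ}. The orbit of the differential of $X$ in $\Hom(X^{-1},X^0)$ has codimension $\dim\et(X,X)$. A presilting complex is determined by its class, and in minimal form its two terms have no common summand. The classes of its indecomposable summands are part of a basis of $\Z^n$, and the cones they span form a fan. The maximal cones, which we call \emph{chambers}, come from the silting complexes. If $A$ is $\tau$-tilting finite, the fan is complete.

When $A$ is $E$-finite, we write $U_x$ for the presilting complex of class $x\in\Z^n$. Let $\W_\theta$ be the category of $\theta$-semistable modules, that is, those $N$ with $\theta(N)=0$ and $\theta\le0$ on all submodules of $N$.

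\begin{proposition}[\cite{J,BST,Y,As}]\label{prop:red}
Let $U$ be presilting of class $\theta$. Let $T$ be its basic Bongartz completion, and let $X_1,\dots,X_r$ be the indecomposable summands of $T$ outside $\add U$.
\begin{enumerate}
\item[(a)] We have $\Hom(U,N)=0=\et(T,N)$ for $N\in\W_\theta$. The functor $\Hom(T,-)$ is an equivalence from $\W_\theta$ to $\md A_\theta$, where $A_\theta=(\End T/[U])^{\rm op}$. Hence the $\theta$-stable modules $B_1,\dots,B_r$ satisfy $[X_s](B_t)=\delta_{st}$.
\item[(b)] Presilting complexes $V$ with $U\in\add V$ correspond to presilting complexes over $A_\theta$, up to multiplicities and compatibly with direct summands and semistable categories. On classes this is the projection $\pi\colon\Z^n\to K_0(\proj A_\theta)$ whose kernel is spanned by the classes of the summands of $U$.
\item[(c)] The weight $\theta$ is positive on the nonzero modules in $\Gen H^0U$, and negative on those in $\Cogen H^{-1}\nu U$. Every module $N$ has submodules $tN\subseteq\bar tN$ with
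\[tN\in\Gen H^0U,\qquad \bar tN/tN\in\W_\theta,\qquad N/\bar tN\in\Cogen H^{-1}\nu U.\]
Moreover $\theta(tN)=\dim\Hom(U,N)$ and $\theta(N/\bar tN)=-\dim\et(U,N)$.
\end{enumerate}
\end{proposition}

We need to know that our hypotheses pass to smaller algebras.

\begin{lemma}\label{lem:inherit}
Let $A$ be $E$-finite.
\begin{enumerate}
\item[(a)] For $\theta,x\in\Z^n$ and large $m$, the complex $U_\theta\oplus U_{x+m\theta}$ is presilting. The algebra $A_\theta$ is $E$-finite, and its reductions are reductions of $A$.
\item[(b)] For an ideal $I\subseteq J$, the algebra $A/I$ is $E$-finite, and $\dim(A/I)_\theta\le\dim A_\theta$.
\item[(c)] If $e$ is a sum of some of the $e_i$, then $eAe$ is $E$-finite, and $\dim(eAe)_\theta\le\dim A_\theta$ for $\theta$ supported on $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $U=U_\theta$ and $V=U_{x+m\theta}$. For large $m$, the weight $[V]$ is positive on all nonzero quotients of $H^0U$, and negative on all nonzero submodules of $H^{-1}\nu U$. Applying Proposition \ref{prop:red}(c) to $V$, we see that there are no nonzero maps $H^0U\to H^{-1}\nu V$ or $H^0V\to H^{-1}\nu U$. So $U\oplus V$ is presilting by \eqref{eq:ar}. The rest follows from Proposition \ref{prop:red}(b).

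(b) The complex $A/I\otimes_AU_\theta$ is presilting. The $\theta$-semistable $A/I$-modules form an additive subcategory of $\W_\theta$ closed under subobjects and quotients. This is the module category of a quotient of $A_\theta$.

(c) The terms of $U_\theta$ are in $\add Ae$, so $eU_\theta$ is presilting over $eAe$. An $A$-module $N$ is $\theta$-semistable if and only if $eN$ is. Thus the exact functor $N\mapsto eN$ between the two semistable categories has the fully faithful left adjoint $Ae\otimes_{eAe}-$. This adjoint preserves projectives, so $(eAe)_\theta$ is an idempotent subalgebra of $A_\theta$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $A$ be $E$-finite of rank two with $\dim A\le D$. Then its fan is complete, and the primitive generators of the rays have coordinates of absolute value at most $2^D$.
\end{lemma}

\begin{proof}
It is enough to treat the quadrant spanned by $[P_1]$ and $-[P_2]$. Let $X,Y$ be minimal presilting complexes whose classes lie in this quadrant and form a basis, and suppose $\et(X,Y)=0$. The pair $(P_1,P_2[1])$ is an example, and it has $\dim\et(Y,X)\le D$. If $\et(Y,X)=0$, then the cone of $[X]$ and $[Y]$ lies in a chamber.

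Otherwise, let $Z=U_{[X]+[Y]}$, so that $Z^i=X^i\oplus Y^i$. Consider the map
\[(g,h,c)\longmapsto h\begin{pmatrix}d_X&c\\0&d_Y\end{pmatrix}g^{-1}\in\Hom(Z^{-1},Z^0),\]
where $g,h$ are automorphisms and $c\in\Hom(Y^{-1},X^0)$. Its derivative at $(1,1,0)$ has cokernel $\et(X,X)\oplus\et(Y,Y)\oplus\et(X,Y)=0$. So its image meets the open orbit, and there is a triangle $X\to Z\to Y\xrightarrow{a}X[1]$. We have $a\ne0$, since $X\oplus Y$ is not presilting. The long exact sequences give $\et(X,Z)=0=\et(Z,Y)$ and
\[\et(Z,X)\cong\et(Y,X)/\End(X)a,\qquad \et(Y,Z)\cong\et(Y,X)/a\End(Y).\]
Repeating this with $(X,Z)$ and $(Z,Y)$, we stop after at most $D$ rounds. The resulting cones cover the quadrant, and each lies in a chamber. So every ray is spanned by one of their generators.
\end{proof}

\section{Subdividing the orthants in rank three}

In this section and the next we fix a positive integer $D$. Let $\mathcal A_D$ be the class of $E$-finite algebras of rank three such that $\dim A_\theta\le D$ for all $\theta\ne0$.

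\begin{definition}
A \emph{subdivision forest} is a collection of cones in $\R^3$ built as follows. The roots are the eight orthants, generated by signed unit vectors. A cone with generators $x,y,z$ is either a \emph{leaf}, or has two \emph{children}, generated by $x,x+y,z$ and by $x+y,y,z$ for some ordering of the generators.

A \emph{chain} is a sequence of cones, each a child of the previous one. The forest is \emph{$K$-bounded} if no vector is a generator of more than $K$ cones in any chain.
\end{definition}

The generators of each cone form a basis of $\Z^3$. To attach a forest to an algebra we use the reduction algorithm of Kleiner--Roiter and Drozd \cite{KR,Dr}; see also \cite{CB,BSZ}. We recall what is needed.

A \emph{box} will mean a free triangular box $\B$, given by a finite quiver with solid and dashed arrows and a differential $\partial$. Its Tits form is
\[q_\B(d)=\sum_i d_i^2+\sum_{\text{dashed }i\to j}d_id_j-\sum_{\text{solid }i\to j}d_id_j.\]
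The category $\rep\B$ is Krull--Schmidt. The representations of dimension vector $d$ form an affine space, in which the isomorphism class of $M$ has codimension $\dim\End M-q_\B(d)$. If there are solid arrows, then there is one, $a\colon s\to t$, such that $\partial a$ is a linear combination of dashed arrows.
\begin{itemize}
\item[-] If $\partial a\ne0$, regularization gives an equivalent box with the same dimension vectors, the same Tits form, and fewer solid arrows.
\item[-] If $\partial a=0$, then isomorphisms act on $M(a)$ by base change. If also $s\ne t$, edge reduction gives two boxes on the same vertices. They embed fully faithfully in $\rep\B$, with essential images given by the $M$ for which $M(a)$ is injective, respectively surjective. On dimension vectors the embedding sends the unit vector at $s$, respectively at $t$, to the sum of these two, and fixes the other unit vectors. The new Tits forms are the pullbacks of $q_\B$.
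\end{itemize}

\begin{proposition}\label{prop:forest}
For $A$ which is $E$-finite of rank three, there is a subdivision forest such that:
\begin{enumerate}
\item[(a)] all generators are classes of indecomposable presilting complexes;
\item[(b)] if a lattice point $x$ lies in a cone $\sigma$ of the forest, then so do the classes of all summands of $U_x$;
\item[(c)] all leaves are chambers.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an orthant. Let $P^+$ and $P^-$ be the sums of the $P_i$ at its positive and negative coordinates. Let $\mathcal E$ be the category of complexes $X^{-1}\to X^0$ with $X^{-1}\in\add P^-$ and $X^0\in\add P^+$, with chain maps as morphisms. These complexes are minimal. The category $\mathcal E$ is a bimodule problem, so it is the category of representations of a box with three vertices. The Tits form is
\[q([X])=\dim\End X^{-1}+\dim\End X^0-\dim\Hom(X^{-1},X^0),\]
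and $\dim\End_{\mathcal E}X-q([X])=\dim\et(X,X)$.

We construct boxes $\B$ with a dense isomorphism class in every dimension vector, and with a fully faithful functor $F\colon\rep\B\to\mathcal E$ which is linear on dimension vectors and pulls $q$ back to $q_\B$. The cone attached to $\B$ is the image of $\R_{\ge0}^3$. Since $A$ is $E$-finite, we can start with the box of $\mathcal E$.

For such $\B$, the functor $F$ takes a representation with dense class to a presilting complex, and preserves decompositions into indecomposables. This gives (a) and (b).

Regularize until there are no solid arrows, or until some solid arrow $a$ has $\partial a=0$. In the first case every representation is a sum of one-dimensional ones, so the cone is a chamber, and we make it a leaf. In the second case $a$ is not a loop, since otherwise the scalar $M(a)$ would be an invariant of the one-dimensional representations at its vertex. So edge reduction applies. On a dense class, $M(a)$ has maximal rank. Hence the two new boxes again have dense classes in every dimension vector, and their cones are the two children.
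\end{proof}

\begin{lemma}\label{lem:bounded}
There is a number $K$, depending only on $D$, such that the forest of Proposition \ref{prop:forest} is $K$-bounded for all $A\in\mathcal A_D$.
\end{lemma}

\begin{proof}
Here, bounded means bounded in terms of $D$. Let $v$ be a generator, and let $\pi$ be the projection to $K_0(\proj A_v)$. By Proposition \ref{prop:red}(b) and Lemmas \ref{lem:inherit} and \ref{lem:two}, the chambers containing $v$ are generated by $v,u_i,u_{i+1}$, for a cyclic sequence $u_1,\dots,u_r$ of bounded length. Adjacent chambers give integer relations
\[u_{i-1}+u_{i+1}=a_iu_i+b_iv.\]
The number $a_i$ is determined by the fan of $A_v$, and $b_i$ by the fan of $A_{u_i}$. So both are bounded, and the $u_i$ have bounded coordinates in the basis $v,u_1,u_2$.

Let $\sigma$ be a cone of the forest with generators $v,x,y$. For large $m$, the point $x+mv$ lies in a chamber containing $v$, and the summands of $U_{x+mv}$ have classes in $\sigma$. Since $\pi(x)$ is primitive and extremal in $\pi(\sigma)$, it follows that $\pi(x)=\pi(u_i)$ for some $u_i\in\sigma$. Thus $u_i=x+cv$ with $c\ge0$.

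Let $w$ be the nonnegative combination of two consecutive $u_j$ with $\pi(w)=-\pi(u_i)$. Then $w+u_i=c'v$ with $c'$ bounded, and
\[w+x=(c'-c)v.\]
Now $x$ shares an orthant with $v$. So does $w$, since they lie in a common chamber. Looking at a nonzero coordinate of $v$, we get $c\le c'$. Hence there are boundedly many possibilities for $x$, and likewise for $y$. So $v$ is a generator of boundedly many cones.
\end{proof}

The remaining two results of this section are purely geometric. The \emph{level} of a cone is its distance from the root. Its \emph{diameter} is the Euclidean diameter of the set of points $x/|x|$ for $x\neq0$ in the cone.

\begin{lemma}\label{lem:shrink}
In a $K$-bounded forest, the smallest norm of a generator tends to infinity with the level, and the diameter tends to zero, both uniformly. There is a constant $\rho$ with $|x|\le\rho|y|$ for any two generators $x,y$ of a cone.
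\end{lemma}

\begin{proof}
Consider a chain starting at a root, and let $a_l\ge b_l\ge c_l$ be the norms of the generators at level $l$. The norm is additive on an orthant, so these sequences are nondecreasing. Each generator is replaced within $K$ steps. Hence
\[c_{l+K}\ge b_l+c_l\ge2c_l,\qquad b_{l+2K}\ge c_{l+2K}\ge2b_l.\]
Since $a_{l+1}\le a_l+b_l$, we get $a_l\le(4K+1)b_l$. For $l\ge K$ it follows that
\[a_l\le2^Ka_{l-K}\le2^K(4K+1)b_{l-K}\le2^K(4K+1)c_l.\]
So $\rho=2^K(4K+1)$ works at all levels.

Put $\kappa=1/(1+\rho)$. Each step replaces a normalized generator by a convex combination of itself and another one, with both coefficients at least $\kappa$. After $K$ steps, each normalized generator is a convex combination of the three old ones, in which at least two coefficients are at least $\kappa^K$. Any two such pairs overlap. Thus $K$ steps multiply the diameter by at most $1-\kappa^K$.
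\end{proof}

\begin{proposition}\label{prop:dirichlet}
Let $\gamma$ be a linear form on $\R^3$ which does not take both signs on any leaf of a $K$-bounded forest. Then $\gamma$ vanishes at a nonzero lattice point.
\end{proposition}

\begin{proof}
Assume not, and call a cone \emph{crossed} if $\gamma$ takes both signs on it.

Let $x,y$ be generators of opposite signs of a crossed cone. Starting from this cone, we can for $K$ steps choose a child which has $x$ as a generator and contains $Kx+y$, unless we reach a leaf first. Indeed, if the subdivided pair involves the third generator, we replace that one, and otherwise we add $x$ to the second generator. By $K$-boundedness we do reach a leaf. So $\gamma(x)$ and $\gamma(Kx+y)$ have the same sign, that is, $|\gamma(y)|\le K|\gamma(x)|$. Consequently the values of $|\gamma|$ on the three generators of a crossed cone differ by factors of at most $K^2$.

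Let $x$ be a generator of a crossed cone of diameter $\epsilon$. The basis dual to the generators consists, up to sign, of their cross products. These have Euclidean length at most $\rho^2|x|^2\epsilon$. Expanding $\gamma$ in this basis gives
\begin{equation}\label{eq:lower}
\|\gamma\|\le3K^2\rho^2\,\epsilon\,|x|^2|\gamma(x)|.
\end{equation}

By Dirichlet's theorem, there are a constant $C$ and infinitely many $z\in\Z^3$ with $|z|^2|\gamma(z)|\le C$. Given such a $z\neq0$, follow a chain of cones containing it. By Lemma \ref{lem:shrink} the chain is finite, so it has a first cone $\sigma$ which is not crossed. Let $x$ be a generator of $\sigma$ which occurs in $z$ with positive coefficient. Then $|x|\le|z|$ and $|\gamma(x)|\le|\gamma(z)|$.

For large $z$ the value $\gamma(x)$ is small, so $\sigma$ is not a root. The parent of $\sigma$ is crossed, so the generator which was dropped to form $\sigma$ has sign opposite to that of $x$. Hence $x$ is a generator of a crossed cone, either the parent or its other child. As $|z|\to\infty$ we have $\gamma(x)\to0$, so the level of this cone tends to infinity and its diameter tends to zero. This contradicts \eqref{eq:lower}, since $|x|^2|\gamma(x)|\le C$.
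\end{proof}

\section{Large algebras and a separating plane}

The aim of this section is the following.

\begin{theorem}\label{thm:three}
The algebras in $\mathcal A_D$ have bounded dimension.
\end{theorem}

We first make two observations on $A\in\mathcal A_D$. The algebra $A/Ae_iA$ is the reduction at $-[P_i]$, so it has dimension at most $D$. Each arrow of the quiver survives in one of these three quotients. Therefore $A$ has at most $3D$ arrows, and
\begin{equation}\label{eq:top}
\dim A/J^L\text{ is bounded in terms of $D$ and $L$.}
\end{equation}
Also, any quotient algebra of $A$ of dimension greater than $D$ has rank three, and so lies in $\mathcal A_D$ by Lemma \ref{lem:inherit}.

For a right module $N$, let $\dv N=(\dim Ne_i)_i$. The next lemma chooses large algebras over which all right modules with small presentations have nearly proportional dimension vectors.

\begin{lemma}\label{lem:conc}
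Suppose that the dimensions in $\mathcal A_D$ are unbounded. Then there are algebras $A_m\in\mathcal A_D$ with $\dim A_m\to\infty$, and $\gamma\in\R^3_{\ge0}$ with $|\gamma|=1$, having the following property. Let $N_m$ be the cokernel of an endomorphism of the right module $A_m^r$, with $r$ fixed. Then every limit point of $\dv N_m/\dim A_m$ is a multiple of $\gamma$.
\end{lemma}

\begin{proof}
Let $S$ be the set of limits of $\dv B_B/\dim B$, along sequences of algebras $B\in\mathcal A_D$ whose dimensions tend to infinity. It is compact and nonempty. Choose $\gamma\in S$ of maximal Euclidean norm, and choose $A_m$ with limit $\gamma$.

Define a linear form by $\theta(v)=\|\gamma\|^2\sum v_i-\langle\gamma,v\rangle$. Then $\theta(\gamma)=0$, and $\theta(\gamma')\ge\frac12\|\gamma'-\gamma\|^2$ for $\gamma'\in S$. Let $u$ be a linear form with $u(\gamma)=0$ and $\|u\|\le1$, and let $\epsilon\ge0$. It follows that
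\[\theta_\epsilon:=\theta+\epsilon u\ \ge\ -\epsilon^2/2\quad\text{on }S.\]

Every right module has a largest submodule on which $\theta_\epsilon$ attains its maximum. This submodule is the torsion part for the torsion class of modules with $\theta_\epsilon\ge0$ on all quotients, so it is functorial and additive. For $A_m$ it is therefore a two-sided ideal $I_m$, and every quotient $Q$ of $A_m^r$ satisfies $\theta_\epsilon(Q)\ge r\theta_\epsilon(A_m/I_m)$.

Along a subsequence where $A_m/I_m$ has bounded dimension, its weight is bounded. Along one where its dimension tends to infinity, its normalized dimension vector approaches $S$. In both cases we conclude that, if $Q_m$ is a quotient of $A_m^r$ and $\dv Q_m/\dim A_m\to v$, then
\begin{equation}\label{eq:conc}
\theta(v)+\epsilon u(v)\ge-r\epsilon^2/2.
\end{equation}

Now let $v$ be a limit point for $N_m$. The images of the given endomorphisms are also quotients of $A_m^r$, with limit point $r\gamma-v$. Taking $\epsilon=0$ for both gives $\theta(v)=0$. Letting $\epsilon\to0$ in \eqref{eq:conc} then gives $u(v)\ge0$. The same holds for $-u$. So every linear form vanishing on $\gamma$ vanishes on $v$.
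\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Assume the contrary, and take $A_m$ and $\gamma$ as in Lemma \ref{lem:conc}. Write $\gamma(x)=\sum\gamma_ix_i$. We often drop the index $m$, so $U_x$ denotes the presilting complex of class $x$ over $A=A_m$.

There are finitely many possibilities for a subdivision forest up to any given level. After passing to a subsequence, the forests of the $A_m$ therefore converge to a forest $\mathcal F$. It is $K$-bounded by Lemma \ref{lem:bounded}, and each of its leaves is a chamber of $A_m$ for all large $m$. We may also assume that the limit
\[h(x)=\lim_m\frac{\dim\et(U_x,A_m)}{\dim A_m}\]
exists for all $x\in\Z^3$. Note that $0\le h(x)\le|x|$.

\emph{Step 1: $h$ is convex, and linear on each leaf of $\mathcal F$.}
Linearity on a leaf and homogeneity hold because $\et(-,A)$ is additive. The complex $U_x\oplus U_y$ has the same terms as the sum of $U_{x+y}$ and a contractible complex. The differential of the latter sum has a dense orbit. Upper semicontinuity gives $h(x+y)\le h(x)+h(y)$. Thus $h$ extends to a continuous, convex, positively homogeneous function on $\R^3$.

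\emph{Step 2: $h(x)=\max(0,-\gamma(x))$.}
The right module $\et(U_x,A)$ is the cokernel of a map between projectives whose numbers of summands do not depend on $m$. By Lemma \ref{lem:conc}, its dimension vector divided by $\dim A$ tends to $h(x)\gamma$. On the other hand, there is an exact sequence
\[\et(U_x,U_x^{-1})\to\et(U_x,U_x^0)\to\et(U_x,U_x)=0.\]
Since $\et(U_x,P_i)=\et(U_x,A)e_i$, it gives $\sum x_i\dim\et(U_x,A)e_i\le0$. In the limit we obtain $h(x)\gamma(x)\le0$.

So $h$ vanishes on the half-space $\gamma\ge0$. By subadditivity it is then invariant under translation by $\ker\gamma$, and hence is a multiple of $\max(0,-\gamma)$. The multiple is one, because $h(-\eta)=1=\gamma(\eta)$.

\emph{Step 3: a weight for which $A$ is nearly semistable.}
By Steps 1 and 2, the form $\gamma$ does not take both signs on any leaf. Proposition \ref{prop:dirichlet} provides $0\ne x\in\Z^3$ with $\gamma(x)=0$. We have $\dim e_iA/\dim A\to h(-[P_i])=\gamma_i$, so $x(A)/\dim A\to0$. As $h(x)=0$, equation \eqref{eq:euler} shows that
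\begin{equation}\label{eq:small}
\dim\Hom(U_x,A)=o(\dim A),\qquad\dim\et(U_x,A)=o(\dim A).
\end{equation}

For each sign, choose a maximal chain in $\mathcal F$ whose cones contain $x\pm\epsilon\eta$ for all small $\epsilon>0$. All these cones contain $x$, so by Lemma \ref{lem:shrink} the chain ends in a leaf $\sigma^\pm$. Fix an integer $M$ with $Mx\pm\eta\in\sigma^\pm$. For large $m$, the complexes $U_x\oplus U_{Mx\pm\eta}$ are presilting. By \eqref{eq:euler} and \eqref{eq:ar}, the weights $Mx\pm\eta$ are then nonnegative on $\Gen H^0U_x$ and nonpositive on $\Cogen H^{-1}\nu U_x$. With $tA\subseteq\bar tA$ as in Proposition \ref{prop:red}(c) for $U_x$, we get
\[\dim tA\le M\,x(tA),\qquad\dim A/\bar tA\le-M\,x(A/\bar tA).\]
By \eqref{eq:small}, both $tA$ and $A/\bar tA$ have dimension $o(\dim A)$.

\emph{Step 4: the contradiction.}
Let $T$, $X_s$ and $B_s$ be as in Proposition \ref{prop:red} for $U_x$. In the basis given by $T$, the coefficient of $[X_s]$ in $\eta$ is $\eta(B_s)>0$. So $x+\epsilon\eta$ lies in the interior of the chamber of $T$ for small $\epsilon>0$, and this chamber is $\sigma^+$. The dimension vectors of the $B_s$ therefore belong to the dual basis of the fixed cone $\sigma^+$. Hence $\dim B_s\le b$ for some $b$ independent of $m$.

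Since $\dim A_x\le D$, the objects of $\W_x$ have Loewy length at most $D$ in $\W_x$. So they are annihilated by $J^L$, where $L=bD$. In particular $J^L\,\bar tA\subseteq tA$.

By \eqref{eq:top} there is a number $g$, independent of $m$, with $\dim A/J^{L+1}\le g$. Then $J^L$ is generated as a right ideal by at most $g$ elements. Each such generator $a$ satisfies $\dim aA\le\dim tA+\dim A/\bar tA$. Therefore
\[\dim A\le g+g(\dim tA+\dim A/\bar tA)=o(\dim A),\]
which is absurd.
\end{proof}

\section{Finite global dimension and main results}

Theorem \ref{thm:A} now follows by induction on the rank.

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $n\le2$ take $f(n,c)=c$. Let $A$ have rank $n\ge3$, and put $D=f(n-1,c)$. For $\theta\ne0$, the algebra $A_\theta$ has smaller rank, and it satisfies the hypotheses by Lemma \ref{lem:inherit}(a). So $\dim A_\theta\le D$.

By Lemma \ref{lem:inherit}(c), we have $eAe\in\mathcal A_D$ whenever $e$ is a sum of three of the $e_i$. Theorem \ref{thm:three} bounds $\dim eAe$ in terms of $D$. Every $e_iAe_j$ is contained in one of these $\binom n3$ algebras, so $\dim A$ is bounded in terms of $n$ and $c$.
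\end{proof}

It remains to control the reductions of small rank. The next lemma is a variant of the trace proof of the no loop theorem. We use Lenzing's result \cite{L} that $J\subseteq[A,A]$ when $A$ has finite global dimension.

\begin{lemma}\label{lem:noloop}
Let $A$ be $E$-finite of finite global dimension, and let $B$ be $\theta$-stable for some $\theta\in\Z^n$. Then $\Ext^1(B,B)=0$.
\end{lemma}

\begin{proof}
Suppose that $0\to B\to N\to B\to0$ does not split. Letting $\varepsilon$ act as the composition $N\to B\to N$ makes $N$ a free module over $k[\varepsilon]/(\varepsilon^2)$. The trace over this ring of the action of $A$ vanishes on commutators, and hence on $J$. On each $e_i$ it is an integer. So all its values lie in $k$.

Let $X$ be the summand of $T$ corresponding to $B$ in Proposition \ref{prop:red}(a). Then $\Hom(X,N)$ is free of rank one over $k[\varepsilon]/(\varepsilon^2)$. Since $\Hom(T,N)$ is a nonsplit self-extension of a simple $A_\theta$-module, some radical endomorphism $\varphi$ of $X$ acts nontrivially on $\Hom(X,N)$. After scaling, it acts as $\varepsilon$. Represent $\varphi$ by a chain map. The sequence
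\[0\to\Hom(X,N)\to\Hom(X^0,N)\to\Hom(X^{-1},N)\to0\]
is exact, and its terms are free. So $\varepsilon=\tr\varphi^0-\tr\varphi^{-1}$. The right hand side is a sum of traces of elements of $A$ acting on $N$, and thus lies in $k$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:six}
Let $A$ be $E$-finite, and suppose that no stable module has self-extensions. Then its reductions of rank at most two have dimension at most $6$.
\end{lemma}

\begin{proof}
Such a reduction $C$ satisfies the same hypotheses, by Lemma \ref{lem:inherit}(a). So its quiver has no loops. It has no multiple arrows, by Lemma \ref{lem:inherit}(b), since the Kronecker algebra is not $E$-finite. Hence the quiver is a subquiver of $1\rightleftarrows2$. A nonzero path of length three would give a uniserial module of length four. This would be a nonsplit self-extension of a uniserial module of length two, which is stable. So all paths of length three vanish, and $\dim C\le6$.
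\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $A$ were $E$-finite, then Lemmas \ref{lem:noloop} and \ref{lem:six} and Theorem \ref{thm:A} would give $\dim A\le f(n,6)$. So $A$ is not $E$-finite, and Theorem \ref{thm:mp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The algebra is $E$-finite by \cite[Corollary E]{MP}. Stable modules are bricks, so Lemma \ref{lem:six} and Theorem \ref{thm:A} apply.
\end{proof}

To pass from dimensions to fans, we use an openness argument modelled on Gabriel's \cite{Ga}.

\begin{lemma}\label{lem:open}
The $\tau$-tilting finite $k$-algebras of a given dimension have only finitely many $g$-vector fans.
\end{lemma}

\begin{proof}
We may fix the rank, the spaces $e_iAe_j$ and the elements $e_i$. The $\tau$-tilting finite multiplications then form a subset $V$ of an affine space. Let $A\in V$, and write each indecomposable summand of each of its two-term silting complexes as a matrix with entries in the spaces $e_iAe_j$. The same matrices define complexes over every $A'\in V$.

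Being presilting is the surjectivity of a linear map which depends polynomially on the multiplication. So for all $A'$ in a Zariski neighbourhood of $A$, each chamber of $A$ is contained in a chamber of $A'$. The fan of $A$ is finite and complete, so only finitely many fans occur in this neighbourhood. Finally, $V$ is a noetherian topological space, and is covered by finitely many such neighbourhoods.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
These algebras are $E$-finite, so they have dimension at most $f(n)$ by Theorem \ref{thm:B}. Part (a) follows from Lemma \ref{lem:open}, since chambers correspond to complete cotorsion pairs and to left weak cotorsion-torsion triples \cite{AIR,PZ,BZ}. Part (b) follows from Schofield's theorem \cite{Sc} that a finite global dimension is bounded in terms of the dimension of the algebra. For (c), there are only finitely many representation-finite algebras of each dimension, by \cite{BGRS}.
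\end{proof}

\end{document}
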